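\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathbf L}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{\bf Local Asymptotic Patterns for Monotone Approximations of Conservation Laws}
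\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bressan, Caravenna and Shen conjectured that, near a generic singularity of a scalar conservation law with convex flux, suitably rescaled approximate solutions converge to an eternal solution. They proved this for constant viscosity. We treat all four families named in the conjecture: nonlinear viscosity, relaxation, nonlocal fluxes and difference schemes, the last two under natural monotonicity assumptions.

Along a shock, or where shocks merge, the limit is an eternal solution of the approximating equation. Where a new shock forms, the limit is the same for all four families: it is the Pearcey solution of the viscous Burgers equation. Here $\CC^3$ convergence of the data suffices. For fixed data we also cover the collision of any number of shocks, with explicit phase shifts, and degenerate shock formation of any finite order. Two examples show that the conjecture fails if it is stated without restrictions.
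\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Consider a scalar conservation law with convex flux,
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad u(0,\cdot)=\bar u .
\end{equation}
For generic smooth data the entropy solution is piecewise smooth \cite{S}. Its structurally stable singularities are
\begin{itemize}
\item[(I)] the points of a single shock,
\item[(II)] the collisions of two shocks,
\item[(III)] the points at which a shock is born.
\end{itemize}
Bressan, Caravenna and Shen \cite{BCS} asked what a family of approximate solutions $u_\ve$ looks like near such a point. They listed four kinds of approximation: nonlinear viscosity, relaxation, nonlocal fluxes and numerical schemes. They conjectured that, if the data converge in $\CC^3$, then suitable shifts and rescalings of $u_\ve$ converge locally uniformly to an eternal solution, that is, a solution defined on all of $\R^2$, which belongs to a finite dimensional family. They proved this for $u_t+f(u)_x=\ve u_{xx}$. At points of type (III) they needed $\CC^4$ convergence, and they expected $\CC^3$ to be enough.

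In this paper we treat the four kinds of approximation, at the three types of points, by a single argument. We always assume the following.
\begin{itemize}
\item[{\bf (A1)}] {\it The flux $f$ is smooth, and $f''>0$ on a compact interval $I$.}
\item[{\bf (A2)}] {\it The data $\bar u,\bar u_\ve$ are measurable, with values in a fixed compact interval $I_0$ contained in the interior of $I$, and $\bar u_\ve\rightharpoonup\bar u$ weakly$^*$ in $\LL^\infty(\R)$.}
\end{itemize}
The function $u_\ve$ is obtained from $\bar u_\ve$ in one of four ways.
\begin{itemize}
\item[{\bf (V)}] {\it Nonlinear viscosity.} For a smooth $b>0$,
\[
u_t+f(u)_x=\ve\,(b(u)u_x)_x .
\]
\item[{\bf (R)}] {\it Relaxation.} Here $u=v+w$ and
\[
v_t+v_x=\ve^{-1}(w-g(v)),\qquad w_t=-\ve^{-1}(w-g(v)),
\]
where $g$ is smooth, $g'>0$, and $f$ is the inverse of $v\mapsto v+g(v)$. The data are at equilibrium: $v=f(\bar u_\ve)$, $w=g(v)$.
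\item[{\bf (N)}] {\it Nonlocal flux.} For a smooth $F$ with $F(u,u)=f(u)$ and $F_v<0$ on $I\times I$,
\[
u_t+F(u,v)_x=0,\qquad v(t,x)=\int_0^\infty \ve^{-1}e^{-y/\ve}\,u(t,x+y)\,dy .
\]
For each $\ve$, solutions are meant in the vanishing viscosity sense, see Section~\ref{sec:2}.
\item[{\bf (D)}] {\it Monotone difference schemes,} with mesh $\ve$ and time step $k\ve$:
\[
\frac{u(t+k\ve,x)-u(t,x)}{k\ve}+\frac{G\bigl(u(t,x),u(t,x+\ve)\bigr)-G\bigl(u(t,x-\ve),u(t,x)\bigr)}{\ve}=0 .
\]
We allow $k=0$, in which case the first quotient means $u_t$. For every real $x$, the value $u(0,x)$ is the average of $\bar u_\ve$ over $[x-\ve/2,x+\ve/2]$. On $I\times I$, the flux $G$ is nondecreasing in the first variable and nonincreasing in the second. Its Lipschitz constants in these variables satisfy $k(L_1+L_2)<1$. Moreover, for some Lipschitz function $q$,
\begin{equation}\label{Gexp}
G(p,p')=f\Bigl(\frac{p+p'}2\Bigr)-\frac12\,q\Bigl(\frac{p+p'}2\Bigr)(p'-p)+\OO(|p'-p|^2).
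\end{equation}
\end{itemize}
Each approximation has an effective viscosity $\nu(p)$, given in the four cases by
\begin{equation}\label{nu}
b(p),\qquad f'(p)^2\bigl(1-f'(p)\bigr),\qquad -F_v(p,p),\qquad \tfrac12\bigl(q(p)-kf'(p)^2\bigr).
\end{equation}
In case (D) one has $|f'|\le q\le L_1+L_2$. Hence $\nu(p)>0$, unless we are in case (D) and $q(p)=f'(p)=0$. We set
\[
\beta=\nu/f'',\qquad \lambda(y)=f'(\bar u(y)),\qquad \lambda_\ve(y)=f'(\bar u_\ve(y)).
\]

Fix $P=(\tau,\xi)$ with $\tau>0$, and let $\bar\varphi(y)=\int_0^y\bar u$. The entropy solution of (\ref{cl}) is $u=\varphi_x$, where $\varphi$ is given by the Hopf--Lax formula
\begin{equation}\label{HL}
\varphi(\tau,\xi)=\min_{p\in I}\Bigl\{\bar\varphi\bigl(\xi-\tau f'(p)\bigr)+\tau\bigl(pf'(p)-f(p)\bigr)\Bigr\}.
\end{equation}
We consider points where (\ref{HL}) has finitely many minimizers $p_1>\dots>p_N$. These lie in $I_0$, and $y_i=\xi-\tau f'(p_i)$ are the feet of the backward characteristics from $P$. Points of type (I), (II), (III) have $N=2,3,1$ respectively. For difference schemes at a stationary shock we need one more assumption.
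\begin{itemize}
\item[{\bf (A3)}] {\it In case (D), if $f(p_i)=f(p_j)$ for some $i\ne j$, then $G$ is convex, or $G$ is strictly monotone in one of its variables.}
\end{itemize}

\begin{definition}\label{d:conv}
We say that a family of solutions {\bf converges locally} if it converges in $\LL^\infty$ on compact subsets of $\R^2$. For fully discrete schemes, the supremum is taken over the times at which the solutions are defined. There is one exception: in case (N), if $F$ is not affine in $u$, we mean that $u$ converges in $\LL^1_{loc}$ and $v$ converges uniformly on compact sets.
\end{definition}

In Section~\ref{sec:4} we construct eternal solutions $U^{\bc}$ of the approximating equation with $\ve=1$. They are indexed by the vectors $\bc\in\,]-\infty,+\infty]^N$ with at least one finite entry. For $N=2$, the solution $U^{\mathbf 0}$ is a traveling wave joining $p_1$ to $p_2$. For $N=3$, it consists of two traveling waves as $t\to-\infty$, and of a single one as $t\to+\infty$. Our first result concerns shocks and their collisions.

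\begin{theorem}\label{t:1}
Let {\bf (A1)--(A3)} hold, and let $u_\ve$ be given by (V), (R), (N) or (D). For $i=1,\dots,N$, assume that $\bar u_\ve\to\bar u$ in $\CC^1$ on a neighborhood of $y_i$, and that
\begin{equation}\label{nondeg}
1+\tau\lambda'(y_i)>0 .
\end{equation}
Given points $P_\ve=(\tau_\ve,\xi_\ve)\to P$, set $U_\ve(t,x)=u_\ve(\tau_\ve+\ve t,\,\xi_\ve+\ve x)$.
\begin{itemize}
\item[(i)] For any choice of $P_\ve$, every sequence $\ve\to0$ has a subsequence along which $U_\ve$ converges locally to one of the solutions $U^\bc$.
\item[(ii)] If $N=2$ or $N=3$, one can choose $P_\ve$ so that $U_\ve$ converges locally to $U^{\mathbf 0}$ as $\ve\to0$.
\item[(iii)] If $\bar u_\ve=\bar u$ and $P_\ve=P$, then for any $N$ the family $U_\ve$ converges locally to $U^\bc$, where
\begin{equation}\label{shift}
c_i=\frac{\nu(p_i)}{f''(p_i)}\,\ln\bigl(1+\tau\lambda'(y_i)\bigr).
\end{equation}
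\end{itemize}
\end{theorem}

Along the characteristic from $y_i$ one has $u_x=\bar u'(y_i)/(1+t\lambda'(y_i))$. Thus (\ref{nondeg}) holds whenever $u$ is piecewise Lipschitz near $P$, as is assumed in \cite{BCS}.

The second result concerns the birth of a shock. Here $N=1$, and for some odd $n\ge3$ the function $\bar u$ is $\CC^n$ near $y_1$, with
\begin{equation}\label{birth}
1+\tau\lambda'(y_1)=0,\qquad \lambda''(y_1)=\dots=\lambda^{(n-1)}(y_1)=0,\qquad \lambda^{(n)}(y_1)>0 .
\end{equation}
Points of type (III) correspond to $n=3$.

\begin{theorem}\label{t:2}
Let {\bf (A1)--(A2)} hold, and let $u_\ve$ be given by (V), (R), (N) or (D). Assume that $N=1$, that (\ref{birth}) holds, and that $\nu(\omega)>0$, where $\omega=p_1$. If $n=3$, assume that $\bar u_\ve\to\bar u$ in $\CC^3$ on a neighborhood of $y_1$. If $n>3$, assume that $\bar u_\ve=\bar u$ there. Let $y_\ve$ be the minimum point of $\lambda_\ve'$ near $y_1$, and set
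\[
\tau_\ve=-\frac1{\lambda'_\ve(y_\ve)},\qquad \omega_\ve=\bar u_\ve(y_\ve),\qquad \xi_\ve=y_\ve+\tau_\ve f'(\omega_\ve),\qquad \delta=\ve^{1/(n+1)} .
\]
Then $(\tau_\ve,\xi_\ve,\omega_\ve)\to(\tau,\xi,\omega)$, and the functions
\begin{equation}\label{resc}
\delta^{-1}\Bigl[u_\ve\bigl(\tau_\ve+\delta^{n-1}t,\ \xi_\ve+f'(\omega_\ve)\delta^{n-1}t+\delta^nx\bigr)-\omega_\ve\Bigr]
\end{equation}
converge in $\LL^\infty$ on compact sets (in case (N), for every $F$) to
\begin{equation}\label{Z}
Z(t,x)=-\kappa\,\frac{\partial}{\partial x}\ln\int_\R\exp\Bigl\{-\frac1\kappa\Bigl(px-\frac{f''(\omega)}2p^2t+\frac{\gamma\,p^{n+1}}{n+1}\Bigr)\Bigr\}\,dp .
\end{equation}
Here $\kappa=2\nu(\omega)/f''(\omega)$ and $\gamma=\tau\lambda^{(n)}(y_1)\big/\bigl(n!\,|\bar u'(y_1)|^n\bigr)$.
\end{theorem}

\begin{remark}{\rm
By the Hopf--Cole transformation, $Z_t+f''(\omega)ZZ_x=\nu(\omega)Z_{xx}$. The conjecture in \cite{BCS} speaks of a limit that solves an equation of the same type as the approximating one. At points of type (III) this must be amended, since the limit depends on the approximation only through the number $\nu(\omega)$. The moving frame in (\ref{resc}) is needed when $f'(\omega)\neq0$. The centering at $\omega_\ve$ is needed because $\omega_\ve-\omega$ may be much larger than $\delta$. For $n=3$, convergence in $\CC^3$ cannot be weakened to convergence in $\CC^2$, by the last remark of \cite{BCS}.}
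\end{remark}

\begin{remark}{\rm
The upwind, Godunov, Engquist--Osher and modified Lax--Friedrichs fluxes satisfy (\ref{Gexp}). They are convex, so (A3) holds for them. The classical Lax--Friedrichs scheme with $k|f'|<1$ is also covered: in the variable $x+t/k$ it is the upwind scheme with mesh $2\ve$ for the flux $f(u)+u/k$. The traffic models $F=uV(v)$, with $V'<0$, uniformly concave flux and density bounded away from zero, take the form (N) after the change $u\mapsto-u$. For them $F$ is affine in $u$, so the convergence is uniform.

In Section~\ref{sec:8} we show that neither (A3) nor the exception in Definition~\ref{d:conv} can be removed. We do not treat non-monotone schemes, wider stencils, or relaxation data far from equilibrium.}
\end{remark}

The proofs work with primitives of the solutions. Section~\ref{sec:2} shows that, at this level, the four approximations share a comparison principle and a second order expansion. In Section~\ref{sec:3} we show that the Hopf--Cole superposition, which is exact for Burgers' equation, yields upper and lower solutions for all of them. Section~\ref{sec:4} constructs and characterizes the solutions $U^\bc$. Section~\ref{sec:5} determines the primitives along the backward characteristics, with error $o(\ve)$. The two theorems are proved in Sections~\ref{sec:6} and~\ref{sec:7}. No stability theory for traveling waves is used.

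The closest earlier work is \cite{BCS}. For constant viscosity and fixed data, asymptotic expansions near collisions and near shock formation go back to Il'in and his school, see \cite{IN,Il} and the survey \cite{Z}. In particular, the profile (\ref{Z}) with $n=3$ is due to Il'in. Dubrovin and Elaeva \cite{DE} conjectured that it persists for the diffusion $\ve(b(u)u_{xx}+c(u)u_x^2)$. When $b>0$, a change of the unknown reduces their equation to (V), so Theorem~\ref{t:2} gives the limit they predicted. Matched expansions at shock formation were obtained for Burgers' equation in \cite{CG,WYZ}. For systems with nonlinear viscosity and fixed smooth data, they were obtained in \cite{ACG} up to the first singular time. Isolated viscous shocks of systems are treated in \cite{GX}. For the other approximations, see \cite{J,RS} on traveling waves and \cite{TT} on pointwise errors away from shocks.

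Several of our tools are borrowed. Comparison arguments for schemes at the level of primitives go back to \cite{CL}, and primitives are used for nonlocal fluxes in \cite{KP}. The appearance of a viscous Hamilton--Jacobi equation as the parabolic scaling limit of monotone schemes is established in \cite{CS}. Superpositions of affine solutions describe the bounded eternal solutions of Burgers' equation, see \cite{GS}. Constructing eternal solutions between explicit barriers is a standard method for reaction--diffusion equations \cite{HN}.

\section{Potentials and the comparison principle}\label{sec:2}

In Sections~\ref{sec:2}--\ref{sec:4} we take $\ve=1$. We write $z=(t,x)$ and $D=(\partial_t,\partial_x)$. The letters $C$ and $c_0$ denote large and small positive constants, which may change from line to line.

\subsection{The equations for the potentials}

Set $K\phi(x)=\int_0^\infty e^{-y}\phi(x+y)\,dy$, so that $K\phi_x=K\phi-\phi$. Let $\partial^k_t$ be the forward difference quotient in time with step $k$, and $\partial^0_t=\partial_t$. Define
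\begin{equation}\label{P}
\PP\phi=\begin{cases}
\phi_t+f(\phi_x)-b(\phi_x)\phi_{xx}&\text{in case (V)},\\
\phi_t+f(\phi_x+\phi_{tx}+\phi_{tt})&\text{in case (R)},\\
\phi_t+F(\phi_x,\,K\phi-\phi)&\text{in case (N)},\\
\partial_t^k\phi+G\bigl(\phi(x)-\phi(x-1),\,\phi(x+1)-\phi(x)\bigr)&\text{in case (D)}.
\end{cases}
\end{equation}
Each approximate solution $u$ has a potential $\phi$ with $\PP\phi=0$ and $\phi_x\in I$, whose initial value is a primitive of the data. We also refer to $\phi$ as a solution. The precise meaning is as follows.

\medskip\noindent
{\bf (V)} Here $u=\phi_x$. By parabolic regularity \cite{LSU}, $u$ is smooth after the initial time. After one unit of time, each of its derivatives is bounded independently of the data.

\medskip\noindent
{\bf (R)} We allow any measurable data in the rectangle $f(I)\times g(f(I))$. The system is quasimonotone, so it preserves the order of the pairs $(v,w)$ and leaves this rectangle invariant \cite{N}. We modify $g$ outside $f(I)$ so that $c_0\le g'\le C$ and $|g''|\le C$, and modify $f$ accordingly. The potential is defined by $\phi_x=u$, $\phi_t=-v$. With $\hat\phi=\phi+\phi_t$, the equation $\PP\phi=0$ is the cooperative system
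\begin{equation}\label{coop}
\phi_t=\hat\phi-\phi,\qquad \hat\phi_t+\hat\phi_x=g(\phi-\hat\phi).
\end{equation}

\noindent
{\bf (N)} Here $u=\phi_x$, $v=K\phi-\phi$ and $v_x=v-u$. Adding an artificial viscosity $\eta>0$, we obtain $\PP\phi=\eta\phi_{xx}$, that is,
\begin{equation}\label{Neta}
u_t+F_u\,u_x-\eta u_{xx}=|F_v|\,(Ku-u).
\end{equation}
The maximum principle keeps $u$ in $I$. As $\eta\to0$, a subsequence of the potentials converges locally uniformly to a Lipschitz viscosity solution of $\phi_t+F(\phi_x,v(t,x))=0$, with $v=K\phi-\phi$. This is our notion of solution. It is unique. Indeed, for two solutions with the same data, the comparison principle for Hamilton--Jacobi equations gives
\[
\|(\phi-\tilde\phi)(t)\|_\infty\le C\int^t\|v-\tilde v\|_\infty\,ds\le 2C\int^t\|\phi-\tilde\phi\|_\infty\,ds .
\]
Hence a solution is the limit of the regularized solutions issued from any of its time slices.

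\medskip\noindent
{\bf (D)} Here $u(t,x)=\phi(t,x+\frac12)-\phi(t,x-\frac12)$, and $t\in k\mathbb Z$ if $k>0$. Extend $G$ to $\R^2$ by projecting each variable onto $I$. Since $k(L_1+L_2)<1$, the scheme is order preserving both for $u$ and for $\phi$. Comparing $\phi$ with its translates shows that the constraint $\phi_x\in I$ persists.

\medskip
For rough data, pointwise statements about $D\phi$ are meant almost everywhere. In all four cases the affine functions
\[
\ell_p(t,x)=px-f(p)t,\qquad p\in I,
\]
are solutions, and solutions are preserved by translations and by adding constants.

A {\it test function} is a $\CC^2$ function $\psi$ on a strip $[t_0,t_1]\times\R$, with $\psi_x\in I$ and with $D\psi$, $D^2\psi$ bounded. These bounds will always be uniform. Set
\[
\RR\psi(z)=\sup_{z'}\ e^{-|z'-z|/2}\Bigl(|D^2\psi(z')-D^2\psi(z)|+|D^2\psi(z')|^2\Bigr),
\]
where $z'$ ranges over the strip. Taylor's formula gives
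\begin{equation}\label{cons}
|\PP\psi-\PP_0\psi|\le C\,\RR\psi,\qquad\text{where}\quad \PP_0\psi=\psi_t+f(\psi_x)-B_{\psi_x}(D^2\psi).
\end{equation}
Here $B_p(D^2\psi)$ is, in the four cases,
\[
b(p)\psi_{xx},\qquad -f'(p)(\psi_{tx}+\psi_{tt}),\qquad -F_v(p,p)\psi_{xx},\qquad \tfrac12\bigl(q(p)\psi_{xx}-k\psi_{tt}\bigr).
\]
In case (N) one uses $K\psi_x=\psi_x+K\psi_{xx}$, and in case (D) one uses (\ref{Gexp}). The linear form $B_p$ is Lipschitz in $p$, and
\begin{equation}\label{Bnu}
B_p(e_p\otimes e_p)=\nu(p),\qquad e_p=(-f'(p),1).
\end{equation}
We say that $\psi$ has {\it defect} at most $r\in[0,1]$ if $|\PP_0\psi|+\RR\psi\le r$ everywhere. This implies
\begin{equation}\label{def}
|\PP\psi|\le Cr,\qquad |D^2\psi|\le\sqrt r,\qquad |\psi_t+f(\psi_x)|\le C\sqrt r .
\end{equation}

\subsection{Comparison and compactness}

In case (R) we must compare both components of (\ref{coop}). We therefore set $[\zeta]=\max\{\zeta,\zeta+\zeta_t\}$ in case (R), and $[\zeta]=\zeta$ in the other cases. We write $\phi\preceq\psi$ at the points where $[\phi-\psi]\le0$.

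\begin{lemma}\label{l:comp}
Let $\phi$ be a solution and $\psi$ a test function on $[t_0,t_1]\times\R$, with $\PP\psi\ge-r$ for some $r\ge0$. Assume that $\phi\preceq\psi$ for $t=t_0$ and $|x-x_0|<R$, where $0<R\le\infty$. Then, on the whole strip,
\begin{equation}\label{comp}
\phi\preceq\psi+Cr(t-t_0)+C\exp\Bigl\{C(t-t_0)+\frac{|x-x_0|-R}2\Bigr\},
\end{equation}
in the sense that $[\phi-\psi]$ is bounded by the last two terms. If instead $\PP\psi\le r$, the same holds with $\phi$ and $\psi$ exchanged. Both statements hold with $r=0$ when $\psi$ is a second solution, provided one of the two solutions is defined from time $t_0-1$ on.
\end{lemma}

\pf Let $\zeta=\phi-\psi$ and $\hat\zeta=\zeta+\zeta_t$. Subtracting the equations gives, with bounded coefficients,
\begin{equation}\label{lin}
\begin{array}{lll}
\text{(V)}& \zeta_t\le a_1\zeta_x+a_2\zeta_{xx}+r,& a_2\ge c_0,\\[1mm]
\text{(R)}& \zeta_t=\hat\zeta-\zeta,\quad \hat\zeta_t+\hat\zeta_x\le a_2(\zeta-\hat\zeta)+Cr,& a_2\ge c_0,\\[1mm]
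\text{(N)}& \zeta_t\le a_1\zeta_x+a_2(K\zeta-\zeta)+\eta\zeta_{xx}+r+C\eta,& a_2\ge c_0,\\[1mm]
\text{(D)}& \partial_t^k\zeta\le a_1\bigl(\zeta(x-1)-\zeta\bigr)+a_2\bigl(\zeta(x+1)-\zeta\bigr)+r,\quad& 0\le a_i\le L_i .
\end{array}
\end{equation}
In case (V), $a_1$ is bounded because one of $\phi_{xx},\psi_{xx}$ is bounded. In case (N) we work with the regularized solutions and let $\eta\to0$ at the end. For two solutions, (\ref{lin}) holds with equality and without the constant terms.

Each of these linear problems satisfies the maximum principle. For $R<\infty$ and $\Lambda$ large, the function
\[
\Theta=Cr(t-t_0)+C_1e^{\Lambda(t-t_0)-R/2}\cosh\frac{x-x_0}2
\]
is an upper solution. In case (R) we use the pair $(\Theta,\Theta)$, and in case (N) we replace $r$ by $r+\eta$. At time $t_0$ and for $|x-x_0|\ge R$, we have $[\zeta]\le C(1+|x-x_0|-R)\le\Theta$ if $C_1$ is large. Since $\zeta$ grows at most linearly in $x$, it follows that $[\zeta]\le\Theta$. The case $R=\infty$ is obtained in the limit. \eop

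The next lemma recovers $u$ from its potential. Let $Q_L(z)=[t-L,t]\times[x-L,x+L]$.

\begin{lemma}\label{l:rec}
Let $L\ge2$, and let $\phi,\tilde\phi$ be solutions on $[t-L,t]\times\R$. In cases (V), (R) and (D),
\begin{equation}\label{rec}
|u(z)-\tilde u(z)|\le C\sup_{Q_L(z)}|\phi-\tilde\phi|+Ce^{-c_0L}.
\end{equation}
In cases (R) and (N), the same bound holds for $|v(z)-\tilde v(z)|$. In case (N), moreover,
\begin{equation}\label{uv}
|u(z)-v(z)|\le\osc_{Q_L(z)}v+Ce^{-c_0L}.
\end{equation}
\end{lemma}

\pf Let $\zeta=\phi-\tilde\phi$. In case (D) the bound is immediate. In case (V) it is the interior gradient estimate for the linear equation in (\ref{lin}), whose coefficients are uniformly smooth on $Q_1(z)$.

In case (R), $\hat\zeta-\zeta=\tilde v-v$ is bounded. We integrate the damped equation for $\hat\zeta$ along characteristics for a time $L/2$. This bounds $\hat\zeta$, and hence $v-\tilde v$, by the right side of (\ref{rec}) throughout $Q_{L/2}(z)$. The equation $w_t=g(v)-w$ then gives the same bound for $w(z)-\tilde w(z)$.

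In case (N), the bound on $v-\tilde v=K\zeta-\zeta$ follows because $\zeta_x$ is bounded. To prove (\ref{uv}), take $z=0$ and consider (\ref{Neta}) with $\eta\le1$. For $\Lambda$ large and $L'=L/(2\Lambda)$, the function
\[
\sup_{Q_L(0)}v+Ce^{-c_0(t+L')}+Ce^{\Lambda(t+L')-L}\cosh x
\]
is an upper solution on $[-L',0]\times[-L,L]$, where $Ku=v$ is regarded as given. It dominates $u$ on the parabolic boundary. Evaluating at the origin gives the upper bound for $u$, and the lower bound is symmetric. As $\eta\to0$, $v$ converges locally uniformly and $u$ weakly, so (\ref{uv}) is preserved. \eop

\begin{lemma}\label{l:mono}
Assume that the initial value of $\phi_x$ is Lipschitz, nonincreasing, and has sufficiently small oscillation. In case (R), assume that the data are at equilibrium. Then $u(t,\cdot)$ is nonincreasing at all later times.
\end{lemma}

\pf In cases (V), (R) and (D) the evolution of $u$, or of $(v,w)$, is order preserving and commutes with translations. In case (N), differentiating (\ref{Neta}) shows that $h=u_x$ satisfies
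\[
h_t+F_uh_x-\eta h_{xx}+\bigl(F_{uu}h+2F_{uv}v_x-F_v\bigr)h=\bigl(|F_v|-F_{vv}\,(v-u)\bigr)Kh .
\]
The coefficient of $Kh$ is positive when the oscillation of $u$ is small. For fixed $\eta$ all coefficients are bounded, so the maximum principle gives $h\le0$. Now let $\eta\to0$. \eop

\begin{lemma}\label{l:cpt}
Let $\phi^j$ be solutions whose initial times tend to $-\infty$, with $\phi^j(0,0)$ bounded. Then a subsequence converges locally uniformly to an eternal solution $\phi$, and $u^j$ converges locally to $u$. In case (R), also $\phi^j_t\to\phi_t$ in $\LL^\infty_{loc}$, and $\phi\in\CC^1$.
\end{lemma}

\pf {\bf 1.} The potentials are uniformly Lipschitz on compact sets, and each notion of solution is stable under the limit. In cases (V), (R) and (D), Lemma~\ref{l:rec} shows that $u^j$, and in case (R) also $\phi^j_t$, is a Cauchy sequence in $\LL^\infty_{loc}$. Applied to $\phi$ and its translates, the same lemma gives $\phi\in\CC^1$ in case (R). In case (N) it gives $v^j\to v$ locally uniformly. It remains to study $u^j$ in this case.

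\step{2} Assume that $F$ is affine in $u$. Then $u^j$ solves a linear continuity equation with Lipschitz velocity $F_u(v^j)$. Along almost every characteristic,
\[
\dot u=H(t,u)=-F_v(u,v^j)\,(v^j-u),
\]
and $H$ is a polynomial of degree at most two in $u$. Take an interval $[m',M']$ slightly larger than $I$, so that $H(t,m')\ge c_0$ and $H(t,M')\le-c_0$. By partial fractions,
\[
\frac d{dt}\ln\frac{u-m'}{M'-u}=\frac{H(t,m')}{u-m'}+\frac{H(t,M')}{M'-u}+(\text{a function of $t$ alone}).
\]
The $u$-derivative of the right side is at most $-c_0$. Hence two solutions of this ODE with values in $I$ are within $Ce^{-c_0L}$ of each other after a time $L$.

Now fix $L$ and follow the backward characteristics of $u^j$ and $u^l$ from the same point for a time $L$. As $j,l\to\infty$, these curves become uniformly close, and so do the two functions $H$. By continuous dependence, $\limsup_{j,l}\|u^j-u^l\|_{\LL^\infty}\le Ce^{-c_0L}$ on each compact set. Since $L$ is arbitrary, $u^j$ converges in $\LL^\infty_{loc}$.

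\step{3} For general $F$ we double the variables, following Kruzhkov and DiPerna \cite{Kr,DP}. The $\LL^1$ norm is weakly lower semicontinuous. We may therefore replace $u^j$ by solutions of (\ref{Neta}), with $\eta_j\to0$ so fast that their potentials still converge to $\phi$. Let $\mu_z$ be the Young measure of a subsequence. Its barycenter is $u(z)$.

Set $\Gamma(p,p',v)=\sgn(p-p')\bigl(F(p,v)-F(p',v)\bigr)$. We pass to the limit in the entropy inequalities for smooth entropies, and then let these tend to $|\cdot-p'|$. For every $p'\in I$ this gives
\[
\partial_t\!\int|p-p'|\,d\mu_z(p)+\partial_x\!\int\Gamma(p,p',v)\,d\mu_z(p)\le\int\sgn(p-p')F_v(p',v)(p-v)\,d\mu_z(p).
\]
Integrate in $p'$ against $\mu_{z'}$ and add the inequality with $z,z'$ exchanged. Test with $\chi(z)\varrho_h(z-z')$, where $\chi\geq0$ has compact support and $\varrho_h$ is a mollifier, and let $h\to0$. The two source terms add up to a continuous function of $(p,p')$, with an error $\OO(h)$. Since $v$ is Lipschitz, the term
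\[
\bigl[\Gamma(p,p',v(z))-\Gamma(p,p',v(z'))\bigr]\,\chi\,\partial_x\varrho_h
\]
contributes $-\Gamma_v\,v_x\,\chi=-\Gamma_v\,(v-u)\,\chi$. Set $\mathsf d=\iint|p-p'|\,d\mu_z\,d\mu_z$ and $\mathsf j=\iint\Gamma\,d\mu_z\,d\mu_z$. We obtain
\begin{align*}
\mathsf d_t+\mathsf j_x&\le\iint\sgn(p-p')\bigl[F_v(p',v)(p-u)-F_v(p,v)(p'-u)\bigr]\,d\mu_z\,d\mu_z\\
&=2\int F_v(p',v)\Bigl(\int\sgn(p-p')(p-u)\,d\mu_z(p)\Bigr)d\mu_z(p').
\end{align*}
The inner integral is the covariance of two nondecreasing functions, so it is nonnegative. Its mean with respect to $p'$ is $\mathsf d/2$. Hence $\mathsf d_t+\mathsf j_x\le-c_0\mathsf d$ on $\R^2$, with $|\mathsf j|\le C\mathsf d$. Integrating over a backward trapezoid of height $L$ gives $\int_{-R}^R\mathsf d(t,x)\,dx\le C(R+L)e^{-c_0L}$ for a.e.\ $t$. Letting $L\to\infty$ we get $\mathsf d=0$. Thus $\mu_z$ is a Dirac mass, and $u^j\to u$ in $\LL^1_{loc}$. \eop

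\section{Soft minima}\label{sec:3}

Given a family of functions $\psi_\alpha$, a positive measure $\mu$ on the indices and $\kappa>0$, we call
\[
\Psi=-\kappa\ln\int e^{-\psi_\alpha/\kappa}\,d\mu(\alpha)
\]
the {\it soft minimum} of the family, with parameter $\kappa$. For a finite family, $\mu$ is the counting measure. At each point $z$, the weights $\pi_\alpha=e^{(\Psi-\psi_\alpha)/\kappa}$ define a probability measure $\pi_\alpha\,d\mu$. We write $\langle\cdot\rangle$ for the corresponding mean, $\sigma^2$ for the variance of $\partial_x\psi_\alpha$, and $\Sigma$ for the covariance matrix of $D\psi_\alpha$. Then
\begin{equation}\label{DPsi}
D\Psi=\langle D\psi_\alpha\rangle,\qquad D\pi_\alpha=\frac{\pi_\alpha}\kappa\,(D\Psi-D\psi_\alpha),\qquad D^2\Psi=\langle D^2\psi_\alpha\rangle-\frac\Sigma\kappa .
\end{equation}

For large $\kappa$, the convexity of $f$ makes $\Psi$ an approximate lower solution, however far apart the slopes are.

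\begin{lemma}\label{l:soft}
There is $\kappa_0\ge1$ with the following property. If finitely many test functions $\psi_i$ have defect at most $r$, then their soft minimum with parameter $\kappa_0$ satisfies
\[
\PP\Psi\le Cr-c_0\sigma^2,\qquad \Psi\preceq\psi_i\quad\text{for all }i .
\]
\end{lemma}

\pf The constants below do not depend on $\kappa\geq1$, which is taken large. Fix $z$, write $\sigma=\sigma(z)$, and let $h=|z'-z|$. By (\ref{DPsi}), $\pi_i(z')\le e^{Ch/\kappa}\pi_i(z)$. Together with (\ref{def}), this gives
\[
\operatorname{tr}\Sigma(z')\le\sum_i\pi_i(z')\,|D\psi_i(z')-D\Psi(z)|^2\le Ce^{Ch/\kappa}\bigl(\sigma^2+r+rh^2\bigr)\le Ce^{h/4}(\sigma^2+r).
\]
Since $\sum_i|D\pi_i|\le\kappa^{-1}\sqrt{\operatorname{tr}\Sigma}$, we also have
\[
\sum_i|\pi_i(z')-\pi_i(z)|\le C\kappa^{-1}e^{h/4}(\sigma+\sqrt r).
\]
Insert these two bounds in the formula for $D^2\Psi$. Using $\RR\psi_i\le r$ and $|\Sigma|\le C$, we obtain
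\[
\RR\Psi(z)\le C\bigl(r+\sigma^2/\kappa\bigr).
\]
By uniform convexity, $f(\Psi_x)\le\langle f(\partial_x\psi_i)\rangle-c_0\sigma^2$. Since $B_p$ is Lipschitz in $p$,
\[
\bigl|B_{\Psi_x}(D^2\Psi)-\langle B_{\partial_x\psi_i}(D^2\psi_i)\rangle\bigr|\le C\sigma\sqrt r+C(\sigma^2+r)/\kappa .
\]
Thus (\ref{cons}) yields $\PP\Psi\le Cr+C\sigma\sqrt r+C\sigma^2/\kappa-c_0\sigma^2$. For $\kappa$ large, Young's inequality gives the first claim. The second follows from
\[
\Psi-\psi_i=\kappa\ln\pi_i\le-\kappa(1-\pi_i),\qquad |\partial_t(\Psi-\psi_i)|\le C(1-\pi_i).
\]
\eop

When all slopes are close to a value $\omega$, the sign of $\PP\Psi$ changes near $\kappa=2\beta(\omega)$.

\begin{lemma}\label{l:aff}
Let $\Psi$ be the soft minimum of the functions $\ell_p$, for a finite nonzero measure $\mu$ supported in $[\omega-\rho,\omega+\rho]\subset I$. For $\rho$ small,
\[
\PP\Psi=\sigma^2\Bigl(\frac{\nu(\omega)}\kappa-\frac{f''(\omega)}2+\OO(\rho)\Bigr).
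\]
This holds uniformly in $z$, $\mu$, $\omega$, and for $\kappa$ in a compact subset of $\,]0,\infty[$.
\end{lemma}

\pf Since $D\ell_p-D\ell_{p'}=(p-p')(e_\omega+\OO(\rho))$, we have
\[
\Sigma=\frac12\iint(D\ell_p-D\ell_{p'})^{\otimes2}\,\pi_p\,\pi_{p'}\,d\mu\,d\mu=\sigma^2\bigl(e_\omega\otimes e_\omega+\OO(\rho)\bigr).
\]
Also $|D\ln\pi_p|\le C\rho$, so that $|\Sigma(z')-\Sigma(z)|\le C\sigma^2(z)\bigl(e^{C\rho|z'-z|}-1\bigr)$. As $|\Sigma|\le C\rho^2$, this gives $\RR\Psi\le C\rho\sigma^2$. Finally,
\[
\Psi_t+f(\Psi_x)=f(\langle p\rangle)-\langle f(p)\rangle=-\tfrac12\sigma^2\bigl(f''(\omega)+\OO(\rho)\bigr).
\]
The conclusion follows from (\ref{cons}) and (\ref{Bnu}). \eop

\section{Eternal solutions describing merging shocks}\label{sec:4}

Fix states $p_1>\dots>p_N$ in $I$. For $\bc\in\,]-\infty,+\infty]^N$ with at least one finite entry, set
\[
\Psi^\bc=-\kappa_0\ln\sum_i e^{-(\ell_{p_i}+c_i)/\kappa_0}.
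\]

\begin{lemma}\label{l:et}
Under {\bf (A1)} and {\bf (A3)}, there is a unique eternal solution $\Phi^\bc$ such that
\begin{equation}\label{sand}
\Psi^\bc\preceq\Phi^\bc\preceq\ell_{p_i}+c_i\qquad\text{for all }i .
\end{equation}
The corresponding function $u=U^\bc$ takes values in $[p_N,p_1]$. If $\bc^j\to\bc$, then $\Phi^{\bc^j}\to\Phi^\bc$ locally uniformly, and $U^{\bc^j}$ converges locally to $U^\bc$.
\end{lemma}

\pf {\bf 1.} Start solutions from the values of $\Psi^\bc$ at times tending to $-\infty$. In case (R) take $v=-\Psi^\bc_t$ and $w=\Psi^\bc_x+\Psi^\bc_t$, which is a convex combination of equilibrium states. These solutions take values in $[p_N,p_1]$. By Lemma~\ref{l:soft} with $r=0$ and Lemma~\ref{l:comp}, they satisfy (\ref{sand}). Lemma~\ref{l:cpt} then gives existence. It also gives continuity in $\bc$, once uniqueness is known.

\step{2} Let $\Phi,\tilde\Phi$ both satisfy (\ref{sand}), and let $\zeta=\Phi-\tilde\Phi$. Then
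\begin{equation}\label{gap}
\zeta\le\min_i(\ell_{p_i}+c_i)-\Psi^\bc=-\kappa_0\ln\max_i\pi_i\le\kappa_0\ln N .
\end{equation}
Hence $s=\sup\,[\zeta]$ is finite. By symmetry it suffices to show $s\le0$. Suppose that $s>0$.

Translate the two solutions along a maximizing sequence, and subtract a common constant. They then satisfy (\ref{sand}) for new vectors $\bc$, with $\min_i c_i=0$. By Lemma~\ref{l:cpt} we can pass to a limit. We may thus assume, for a possibly different $\bc$, that $[\zeta]\le s$ everywhere, with equality at the origin.

We look for a vector $e\in\R^2$ such that
\begin{equation}\label{ray}
\zeta(je)=s\ \text{ for all } j\in\mathbb N,\qquad\text{and the numbers $\ell_{p_i}(e)$ are distinct.}
\end{equation}
This contradicts (\ref{gap}), because the second property implies $\max_i\pi_i(je)\to1$.

\step{3} We use the linear equations (\ref{lin}). In case (V), the strong maximum principle gives $\zeta=s$ for $t\le0$, and we take $e=(0,1)$.

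In case (R), if $\hat\zeta=s$ at some point, then its derivative along the characteristic vanishes there, so $\zeta=s$ as well. In particular $\zeta(0,0)=s$. Since $\zeta(0,0)=\int_{-\infty}^0e^t\hat\zeta(t,0)\,dt$, we get $\hat\zeta(t,0)=\zeta(t,0)=s$ for $t\le0$. We take $e=(-1,0)$. The values $f(p_i)$ are distinct because $f'>0$.

In case (N), let $\zeta^\eta$ be the difference of the regularized solutions issued from $t=-1$. The functions $\zeta^\eta-|z|^2$ have local maxima at points tending to the origin. Evaluating (\ref{lin}) there and letting $\eta\to0$, we find $K\zeta(0,0)\ge s$. Hence $\zeta(0,x)=s$ for $x\ge0$, and we take $e=(0,1)$.

In case (D) with $k>0$, the value $\zeta(t,x)$ is a convex combination of $\zeta(t-k,x)$ and $\zeta(t-k,x\pm1)$, with a positive weight on the first. If $k=0$, then $(s-\zeta)_t\ge-C(s-\zeta)$. In both cases $\zeta(t,0)=s$ for $t\le0$. This gives (\ref{ray}) when the values $f(p_i)$ are distinct. If $G$ is strictly monotone in one variable, we can take $a_1>0$ everywhere, or $a_2>0$ everywhere. The maximum then propagates by steps $e=(-k,-1)$, or by steps $e=(-k,1)$. For $k=0$ this holds because $\zeta_t=0$ at a maximum. Since $k|f'|<1$, we again obtain (\ref{ray}).

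\step{4} It remains to treat case (D) with $G$ convex. Then the operator $\PP$ is convex. For small $\alpha>0$, set $\Phi_\alpha=(1-\alpha)\Phi+\alpha\Psi^\bc$ and $\zeta_\alpha=\Phi_\alpha-\tilde\Phi$. Since the $p_i$ are distinct, (\ref{gap}) gives $\zeta_\alpha\le C(1-\max_i\pi_i)\le C\sigma^2$. By Lemma~\ref{l:soft},
\[
\PP\Phi_\alpha\le\alpha\,\PP\Psi^\bc\le-c_0\alpha\,\zeta_\alpha .
\]
Thus $\zeta_\alpha$ satisfies the last inequality in (\ref{lin}) with $-c_0\alpha\zeta_\alpha$ in place of $r$. It follows that $\sup_x\max\{\zeta_\alpha,0\}$ decays exponentially forward in time. This quantity is bounded for all negative times, so it vanishes. Letting $\alpha\to0$ we obtain $\Phi\le\tilde\Phi$. \eop

Write $\boldsymbol\ell(z)=(\ell_{p_1}(z),\dots,\ell_{p_N}(z))$ and $\mathbf 1=(1,\dots,1)$. By uniqueness,
\begin{equation}\label{cov}
\Phi^\bc(z_0+z)=\Phi^{\bc+\boldsymbol\ell(z_0)}(z),\qquad \Phi^{\bc+s\mathbf 1}=\Phi^\bc+s .
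\end{equation}
In the fully discrete case we extend $\Phi^\bc$, and hence $U^\bc$, to all real times by setting $\Phi^\bc(z)=\Phi^{\bc+\boldsymbol\ell(z)}(0)$. The extension is continuous in $(\bc,z)$. It satisfies both the scheme and (\ref{cov}) on all of $\R^2$.

\begin{remark}\label{r:shape}{\rm
Let $s_{ij}$ be the Rankine--Hugoniot speed of the pair $p_i,p_j$. If $N=2$, then $\boldsymbol\ell(1,s_{12})$ is a multiple of $\mathbf 1$. By (\ref{cov}), $U^{\mathbf 0}=S_{12}(x-s_{12}t)$ is a traveling wave, and every $U^\bc$ is a translate of it or a constant. By continuity in $\bc$, its end states are $p_1$ on the left and $p_2$ on the right.

If $N=3$, the same argument describes the translates of $U^{\mathbf 0}$ centered at $(t,s_{ij}t)$. They converge locally to the waves $S_{12}$ and $S_{23}$ as $t\to-\infty$, and to the wave $S_{13}$ as $t\to+\infty$.}
\end{remark}

\section{Approximations along the backward characteristics}\label{sec:5}

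We now return to the original variables. The notions of solution, test function and defect, and the relation $\preceq$, are applied to a function $\psi$ through its rescaling $z\mapsto\ve^{-1}\psi(\ve z)$. Thus $[\zeta]=\max\{\zeta,\zeta+\ve\zeta_t\}$ in case (R), and soft minima have parameter $\ve\kappa$. The error in (\ref{comp}) becomes
\begin{equation}\label{compe}
Cr(t-t_0)+C\ve\exp\Bigl\{\frac{C(t-t_0)+|x-x_0|-R}{2\ve}\Bigr\}.
\end{equation}
We denote by $\phi_\ve$ the potential of $u_\ve$, with initial value $\bar\phi_\ve(y)=\int_0^y\bar u_\ve$. By (A2), $\bar\phi_\ve\to\bar\varphi$ locally uniformly.

The function $\beta=\nu/f''$ is Lipschitz, but may fail to be smooth in case (D). Let $\beta_\ve$ be its mollification at scale $\sqrt\ve$, so that
\[
|\beta_\ve-\beta|\le C\sqrt\ve,\qquad |\beta_\ve'|\le C,\qquad |\beta_\ve''|\le C/\sqrt\ve .
\]

\begin{lemma}\label{l:wkb}
Let $u_0\in\CC^3(\R)$ take values in a fixed compact subset of the interior of $I$, with
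\[
|u_0'|\le C_0,\qquad 1+|u_0''|^2+|u_0'''|\le A .
\]
Assume that $J(t,y)=1+t\,\frac d{dy}f'(u_0(y))\ge\theta$ for $0\le t\le T$, where $T\le C_0$ and $0<\theta\le1$. Let $\psi^0$ be a classical solution of $\psi^0_t+f(\psi^0_x)=0$ with $\psi^0_x(0,\cdot)=u_0$. Define
\[
\psi^1\bigl(t,\,y+tf'(u_0(y))\bigr)=\beta_\ve(u_0(y))\,\ln J(t,y).
\]
If $r=(\ve^{3/2}+\ve^2A)\,\theta^{-4}$ is small enough, then $\psi=\psi^0+\ve\psi^1$ has defect at most $Cr$ on $[0,T]\times\R$, and
\begin{equation}\label{psi1}
\ve|D\psi^1|\le C\sqrt r,\qquad \ve^2|D^2\psi^1|\le Cr .
\end{equation}
\end{lemma}

\pf Write $u=\psi^0_x$ and $A'=A+\ve^{-1/2}$, so that $r=\ve^2A'\theta^{-4}$. In the coordinates $(t,y)$, the operator $\partial_x$ becomes $J^{-1}\partial_y$, and $\partial_t+f'(u)\partial_x$ becomes $\partial_t$. The chain rule gives
\[
|D^2\psi^0|\le\frac C\theta,\qquad |D^3\psi^0|\le\frac{C\sqrt{A'}}{\theta^3},\qquad |D\psi^1|\le\frac{C\sqrt{A'}}{\theta^2},\qquad |D^2\psi^1|\le\frac{CA'}{\theta^4}.
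\]
This proves (\ref{psi1}), and shows that $\psi_x\in I$. The Hessian of the rescaled function is $\ve D^2\psi^0+\OO(r)$. Its remainder $\RR$ is therefore at most
\[
C\bigl(\ve^2\|D^3\psi^0\|_\infty+\ve^2\|D^2\psi^0\|^2_\infty+r\bigr)\le Cr .
\]
Next, $J_t/J=f''(u)u_x$ and $D^2\psi^0=u_x\,e_u\otimes e_u$. Hence
\[
\psi_t+f(\psi_x)=\ve\beta_\ve(u)f''(u)u_x+\OO(r),\qquad B_{\psi_x}(\ve D^2\psi)=\ve\nu(u)u_x+\OO(r).
\]
The two leading terms differ by $\OO(\ve^{3/2}/\theta)=\OO(r)$. \eop

We next replace the data, which may be rough away from the points $y_i$, by $N$ regular ones. Assume that $\bar u_\ve\to\bar u$ in $\CC^1$ near each $y_i$. Fix an interval $[m,M]$ in the interior of $I$, with $I_0\subset\,]m,M[$, and fix a small $d>0$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,d]$ and $\chi=1$ on $[2d,\infty[$. Define $\bar u_{i,\ve}$ by
\[
f'(\bar u_{i,\ve}(y))=\bigl(1-\chi(|y-y_i|)\bigr)\lambda_\ve(y)+\chi(|y-y_i|)\cdot
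\begin{cases}f'(m)&\text{if }y<y_i,\\ f'(M)&\text{if }y\geq y_i.\end{cases}
\]
The term that contains $\chi'$ in the derivative of this expression is nonnegative. Therefore
\begin{equation}\label{slope}
\frac d{dy}f'(\bar u_{i,\ve})\ge\min\Bigl\{0,\ \min_{|y-y_i|\le2d}\lambda'_\ve(y)\Bigr\}.
\end{equation}
Let $\bar\phi_{i,\ve}$ be the primitive of $\bar u_{i,\ve}$ that agrees with $\bar\phi_\ve$ for $|y-y_i|\le d$.

\begin{lemma}\label{l:loc}
There are finitely many affine solutions $h_j$, independent of $\ve$ and with $h_j(P)>\varphi(P)$, such that the following holds for small $\ve$. Let $\psi_1,\dots,\psi_N$ have defect at most $r$ on $[0,T]\times\R$, where $T\le\tau+1$ and $\ve^2\le r\le1$. Assume that
\begin{equation}\label{init}
|\psi_i(0,\cdot)-\bar\phi_{i,\ve}|+\ve\,|\partial_x\psi_i(0,\cdot)-\bar u_{i,\ve}|\le r .
\end{equation}
Let $\Psi$ be the soft minimum of all the $\psi_i$ and $h_j$, with parameter $\ve\kappa_0$. Then
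\begin{equation}\label{loc}
\Psi-Cr\preceq\phi_\ve\preceq\psi_i+Cr\qquad\text{on }[0,T]\times\R,\quad i=1,\dots,N .
\end{equation}
\end{lemma}

\pf By Lemmas~\ref{l:comp} and~\ref{l:soft}, it suffices to prove (\ref{loc}) at $t=0$.

\step{1} The function $\Delta=\bar\phi_{i,\ve}-\bar\phi_\ve$ vanishes near $y_i$. It is nonincreasing to the left of $y_i$ and nondecreasing to the right. For $|y-y_i|\le2d$ we have $|\Delta''|\le C$, and elsewhere $\Delta\ge c_0$. Hence $|\Delta'|^2\le C\Delta$ on $\R$, and
\[
\Delta\ge0,\qquad \Delta-\ve\,|f(\bar u_{i,\ve})-f(\bar u_\ve)|\ge\Delta-C\ve\sqrt\Delta\ge-C\ve^2 .
\]
In case (R), at $t=0$ we have $\partial_t\phi_\ve=-f(\bar u_\ve)$, while $\ve\,\partial_t\psi_i=-\ve f(\bar u_{i,\ve})+\OO(r)$ by (\ref{def}) and (\ref{init}). In all cases we conclude that $\phi_\ve\preceq\psi_i+Cr$ at $t=0$. In the same way, $\psi_i\preceq\phi_\ve+Cr$ for $t=0$ and $|y-y_i|\le d$.

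\step{2} Let $\mathcal Y=[\xi-\tau f'(M),\,\xi-\tau f'(m)]$. To the point $y=\xi-\tau f'(p)\in\mathcal Y$ we associate the affine solution
\[
h^y(t,x)=\bar\varphi(y)+p(x-y)-f(p)t .
\]
Its value at $P$ is the quantity minimized in (\ref{HL}). Let $\mathcal Y'$ be the set of points of $\mathcal Y$ at distance at least $d$ from all the $y_i$. Since $d$ is small, $\mathcal Y'$ contains the endpoints of $\mathcal Y$. By compactness, $h^y(P)\ge\varphi(P)+4\eta_0$ on $\mathcal Y'$, for some $\eta_0>0$.

Let the $h_j$ be the functions $h^y-3\eta_0$, where $y$ ranges over a sufficiently fine finite net of $\mathcal Y'$ that includes the endpoints of $\mathcal Y$. For small $\ve$,
\[
\min_jh_j(0,\cdot)\le\bar\phi_\ve-\eta_0\qquad\text{on }\mathcal Y' .
\]
The same holds outside $\mathcal Y$, because the left and right endpoints give the slopes $M$ and $m$. At $t=0$, every point therefore satisfies $\psi_i\preceq\phi_\ve+Cr$ for some $i$, or $h_j\preceq\phi_\ve$ for some $j$. Since $\Psi\preceq\psi_i$ and $\Psi\preceq h_j$, the proof is complete. \eop

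\section{Proof of Theorem \ref{t:1}}\label{sec:6}

{\bf 1.} By (\ref{nondeg}) and (\ref{slope}), we can choose $d>0$, $T\in\,]\tau,\tau+1]$ and $\theta>0$ so that $1+t\frac d{dy}f'(\bar u_{i,\ve})\ge2\theta$ for $t\in[0,T]$ and small $\ve$. The derivatives $\bar u_{i,\ve}'$ converge uniformly to a continuous function with compact support.

Mollify $\bar\phi_{i,\ve}$ at scale $\sqrt\ve$, using a smooth compactly supported kernel of integral one whose first and second moments vanish. This changes $\bar\phi_{i,\ve}$, $\bar u_{i,\ve}$ and $\bar u'_{i,\ve}$ by $o(\ve)$, $o(\sqrt\ve)$ and $o(1)$ respectively, uniformly on $\R$. The second and third derivatives of the mollified $\bar u_{i,\ve}$ are $o(\ve^{-1/2})$ and $o(\ve^{-1})$.

We apply Lemma~\ref{l:wkb} to the mollified data, with $A=o(\ve^{-1})$. This gives functions $\psi_{i,\ve}$ that satisfy the assumptions of Lemma~\ref{l:loc} with $r=o(\ve)$. By (\ref{psi1}), near $P$ they converge in $\CC^1$ to classical solutions $\varphi_i$ of $\varphi_t+f(\varphi_x)=0$. Following the characteristic from $y_i$, we find
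\begin{equation}\label{phii}
\varphi_i(P)=\varphi(P),\qquad D\varphi_i(P)=(-f(p_i),\,p_i).
\end{equation}

\step{2} Given $P_\ve\to P$, set
\[
m_\ve=\min_i\psi_{i,\ve}(P_\ve),\qquad c_i^\ve=\frac{\psi_{i,\ve}(P_\ve)-m_\ve}\ve,\qquad \Phi_\ve(z)=\frac{\phi_\ve(P_\ve+\ve z)-m_\ve}\ve .
\]
Then $\Phi_\ve$ is a potential of $U_\ve$. We claim that, along any sequence $\ve\to0$,
\begin{equation}\label{claim}
\bc^\ve\to\bc\in[0,\infty]^N\qquad\Longrightarrow\qquad U_\ve\ \text{converges locally to}\ U^\bc .
\end{equation}
Indeed, by (\ref{phii}),
\[
\ve^{-1}\bigl(\psi_{i,\ve}(P_\ve+\ve z)-\psi_{i,\ve}(P_\ve)\bigr)\to\ell_{p_i}(z)\qquad\text{in }\CC^1_{loc},
\]
while $\ve^{-1}(h_j(P_\ve+\ve z)-m_\ve)\to+\infty$. Since $r=o(\ve)$, (\ref{loc}) shows that $\Phi_\ve$ is locally bounded, and that every limit given by Lemma~\ref{l:cpt} satisfies (\ref{sand}). By Lemma~\ref{l:et} this limit is $\Phi^\bc$, which proves (\ref{claim}).

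In the fully discrete case this argument requires $\tau_\ve\in k\ve\mathbb N$. If this fails, we apply it at the points $P_\ve+\ve z_\ve$, where $z_\ve=(t_\ve,0)$ for suitable $t_\ve\in[0,k[$. Up to multiples of $\mathbf 1$, this changes $\bc^\ve$ by $\boldsymbol\ell(z_\ve)+o(1)$. We pass to subsequences along which $z_\ve$ converges. By (\ref{cov}) and the continuity of $U^\bc$, we again obtain (\ref{claim}).

\step{3} Part (i) follows from (\ref{claim}), because $[0,\infty]^N$ is compact.

For part (ii), strict convexity implies that the vectors $(-f(p_i),p_i)$ are affinely independent when $N\le3$. By (\ref{phii}), the map $(\varphi_i-\varphi_N)_{i<N}$ vanishes at $P$ and has surjective differential there. By the $\CC^1$ convergence and the inverse function theorem, there are points $P_\ve\to P$ at which all the $\psi_{i,\ve}$ coincide. For this choice $\bc^\ve=\mathbf 0$.

For part (iii), the mollification changes the inviscid potentials by $o(\ve)$, by the comparison principle for $\varphi_t+f(\varphi_x)=0$. Hence
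\[
\psi_{i,\ve}(P)=\varphi(P)+\ve\,\beta(p_i)\ln\bigl(1+\tau\lambda'(y_i)\bigr)+o(\ve).
\]
Up to a multiple of $\mathbf 1$, the vector $\bc^\ve$ thus converges to (\ref{shift}). \eop

\section{Proof of Theorem \ref{t:2}}\label{sec:7}

We use Lemma~\ref{l:wkb} until shortly before the shock forms. From then on we trap $\phi_\ve$ between two soft minima of affine solutions.

\step{1} Choose $d$ so small that, for small $\ve$ and $|y-y_1|\le2d$, one has $\bar u_\ve'\le-c_0$, and $\lambda'_\ve$ has a unique minimum point $y_\ve$ in this interval. For $n=3$ this is possible because $\lambda_\ve'''\geq c_0$ near $y_1$. Then $y_\ve\to y_1$, and so $(\tau_\ve,\xi_\ve,\omega_\ve)\to(\tau,\xi,\omega)$. Set
\[
t_1=\tau_\ve-\theta,\qquad \theta\in[\ve^{1/20},2\ve^{1/20}],\qquad R=\theta^{1/2},\qquad \rho=\theta^{1/(4n)},\qquad r=\ve^{13/10}.
\]
In the fully discrete case we choose $\theta$ so that $t_1\in k\ve\mathbb N$. Consider the segment and the rectangle
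\[
\mathcal S=\{t=t_1,\ |x-\xi_\ve|\le R\},\qquad \DD=\{|t-\tau_\ve|\le\theta,\ |x-\xi_\ve|\le R/2\}.
\]
Since $\theta=o(R)$, a comparison on $\mathcal S$ propagates to $\DD$, and the second term in (\ref{compe}) is smaller there than any power of $\ve$.

Apply Lemma~\ref{l:wkb} with $\psi^0(0,\cdot)=\bar\phi_{1,\ve}$ and $T=t_1$. Here $A\le C$, and $J\ge\theta/\tau_\ve$ by (\ref{slope}). The resulting function $\psi=\psi^0+\ve\psi^1$ has defect at most $Cr$. On $\mathcal S$ we have $\psi\to\varphi(P)$, hence $h_j-\psi\ge c_0$, and the weights of the $h_j$ are exponentially small. Lemma~\ref{l:loc} therefore gives
\begin{equation}\label{onS}
\psi-Cr\preceq\phi_\ve\preceq\psi+Cr\qquad\text{on }\mathcal S .
\end{equation}

\step{2} For $|p-\omega_\ve|\le\rho$, let $Y(p)$ be the local inverse of $\bar u_\ve$, and consider the affine solutions
\[
E(t,x,p)=\bar\phi_\ve(Y(p))+p\,(x-Y(p))-f(p)t .
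\]
Expanding $y+\tau_\ve\lambda_\ve(y)$ at $y_\ve$, we find
\begin{equation}\label{Ep}
E_p=x-Y(p)-tf'(p)=x-\xi_\ve-(t-\tau_\ve)f'(p)+(\gamma+o(1))(p-\omega_\ve)^n .
\end{equation}
The term $o(1)$ is uniform for $|p-\omega_\ve|\le\rho$. When $n=3$, this is where the convergence in $\CC^3$ is used. Moreover,
\begin{equation}\label{Epp}
E_{pp}=|Y'(p)|\,J(t,Y(p)),\qquad |E_{ppp}|\le C\qquad\text{for }0\le t\le t_1 .
\end{equation}
Set $\kappa_\ve=2\beta(\omega_\ve)$ and $\kappa^\pm=\kappa_\ve\mp C_1\rho$, and define
\[
\Psi^\pm(t,x)=-\ve\kappa^\pm\ln\int_{|p-\omega_\ve|\le\rho}\exp\Bigl\{-\frac{E(t,x,p)}{\ve\kappa^\pm}\Bigr\}\,dp .
\]
Since $\kappa_\ve\to\kappa>0$, Lemma~\ref{l:aff} applies. For $C_1$ large, it shows that $\Psi^+$ is an upper solution and $\Psi^-$ is a lower solution on all of $\R^2$.

\step{3} We evaluate $\Psi^\pm$ on $\mathcal S$ by Laplace's method. By (\ref{Ep}) and (\ref{Epp}), the function $E(t_1,x,\cdot)$ satisfies $c_0\theta\le E_{pp}\le C$. It has a critical point $p^*$, with $|p^*-\omega_\ve|\le CR^{1/n}=o(\rho)$. The point $Y(p^*)$ is the foot of the characteristic through $(t_1,x)$. Hence $p^*=\psi^0_x$ and $E(t_1,x,p^*)=\psi^0$.

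For $|p-p^*|\le\ve^{2/5}$, the function $E$ differs from its quadratic Taylor polynomial by $\OO(\ve^{6/5})=o(\ve)$. For the remaining values of $p$, we have $(E-\psi^0)/\ve\ge c_0\ve^{-3/20}$. Therefore, uniformly on $\mathcal S$,
\[
\Psi^\pm=\psi^0+\frac{\ve\kappa^\pm}2\ln\frac{|Y'(p^*)|\,J(t_1,Y(p^*))}{2\pi\ve\kappa^\pm}+o(\ve).
\]
Both $\kappa^\pm$ and $2\beta_\ve(p^*)$ equal $\kappa_\ve+\OO(\rho)$. Also $|\ln J|\le C|\ln\ve|$, and $\rho|\ln\ve|\to0$. It follows that
\[
\Psi^\pm=\psi+m_\ve+o(\ve)\quad\text{on }\mathcal S,\qquad\text{where}\quad m_\ve=\frac{\ve\kappa_\ve}2\ln\frac{|Y'(\omega_\ve)|}{2\pi\ve\kappa_\ve}.
\]
On $\mathcal S$, the time derivatives of $\Psi^\pm$ and $\psi$ are all equal to $-f(\omega_\ve)+o(1)$. Thus (\ref{onS}) gives $\Psi^--o(\ve)\preceq\phi_\ve+m_\ve\preceq\Psi^++o(\ve)$ on $\mathcal S$, also in case (R). By Lemma~\ref{l:comp},
\begin{equation}\label{onD}
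\Psi^--o(\ve)\le\phi_\ve+m_\ve\le\Psi^++o(\ve)\qquad\text{on }\DD .
\end{equation}

\step{4} Let $z_\ve(t,x)$ be the argument of $u_\ve$ in (\ref{resc}). For bounded $(t,x)$, it lies within $\OO(\sqrt\ve)$ of the center of $\DD$. Integrating (\ref{Ep}) and using $\delta^{n+1}=\ve$, we obtain for $|p|\le\rho/\delta$
\[
\frac{E(z_\ve,\omega_\ve+\delta p)-E(z_\ve,\omega_\ve)}\ve=px-\frac{f''(\omega)+o(1)}2\,p^2t+\frac{\gamma+o(1)}{n+1}\,p^{n+1}.
\]
Here $\rho/\delta\to\infty$ and $(\kappa^\pm-\kappa_\ve)\ln\delta\to0$. By dominated convergence and (\ref{onD}), locally uniformly in $(t,x)$,
\begin{equation}\label{potlim}
\frac{\phi_\ve(z_\ve)+m_\ve-E(z_\ve,\omega_\ve)}\ve+\kappa_\ve\ln\delta\ \longrightarrow\ -\kappa\ln\int_\R e^{-\frac1\kappa\left(px-\frac{f''(\omega)}2p^2t+\frac{\gamma p^{n+1}}{n+1}\right)}dp .
\end{equation}
The $x$-derivative of the left side is $\delta^{-1}(\partial_x\phi_\ve(z_\ve)-\omega_\ve)$, and that of the right side is $Z$.

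\step{5} To pass to the derivatives, we compare $u_\ve$ with a monotone solution. On $\mathcal S$, by (\ref{psi1}),
\[
\psi_{xx}=\frac{\bar u_\ve'}J+\OO(r/\ve)<0,\qquad \psi_x=\omega_\ve+o(1).
\]
Let $\tilde\phi$ be the solution for $t\ge t_1$ whose initial value equals $\psi$ on $\mathcal S$, and is continued by tangent lines outside $\mathcal S$. In case (R) we take equilibrium data, so that $\ve|\tilde\phi_t-\psi_t|\le C\ve\sqrt r\le Cr$ on $\mathcal S$ by (\ref{def}). By Lemma~\ref{l:mono}, $\tilde u(t,\cdot)$ is nonincreasing. By (\ref{onS}) and Lemma~\ref{l:comp},
\begin{equation}\label{close}
|\phi_\ve-\tilde\phi|\le Cr\qquad\text{on }\DD .
\end{equation}
Hence (\ref{potlim}) also holds for $\tilde\phi$. The functions $\delta^{-1}(\tilde u(z_\ve)-\omega_\ve)$ are thus monotone in $x$, and they have primitives that converge locally uniformly to a primitive of $Z$. In case (D), these primitives are the averages of the rescaled potentials over intervals of length $\delta$. Since $Z$ is continuous, monotonicity implies
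\begin{equation}\label{tlim}
\delta^{-1}\bigl(\tilde u(z_\ve)-\omega_\ve\bigr)\to Z\qquad\text{locally uniformly.}
\end{equation}

\step{6} We apply Lemma~\ref{l:rec} at scale $\ve$, with $L=|\ln\ve|^2$. In cases (V), (R) and (D), the bound (\ref{close}) gives
\[
|u_\ve(z_\ve)-\tilde u(z_\ve)|\le C\,\frac r\ve+Ce^{-c_0L}=\OO(\ve^{3/10})=o(\delta),
\]
because $\delta\ge\ve^{1/4}$. Together with (\ref{tlim}), this proves the theorem in these cases.

In case (N) the same bound holds for $v_\ve-\tilde v$. In the variables of (\ref{resc}) the averaging kernel has width $\delta$, so (\ref{tlim}) holds for $\tilde v$, and hence for $v_\ve$. A box of size $\ve L$ has diameter $\OO(\delta L)\to0$ in these variables. The oscillation of $v_\ve$ on such a box is therefore $o(\delta)$. By (\ref{uv}), $u_\ve(z_\ve)-v_\ve(z_\ve)=o(\delta)$, which completes the proof. \eop

\section{Two counterexamples}\label{sec:8}

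In both examples $f(u)=u^2/2$ and $I=[-4,4]$.

\subsection{A monotone scheme with no unique pattern}

Theorem~\ref{t:1}(ii) fails without (A3). Writing $p_\pm=\max\{\pm p,0\}$, consider
\[
G(p,p')=\max\Bigl\{\tfrac12(p_+)^2,\ \tfrac12(p'_-)^2,\ \min\bigl\{\tfrac12,\,((p-p')_+)^2\bigr\}\Bigr\}.
\]
This flux is Lipschitz and monotone, and it differs from the Godunov flux by $\OO(|p-p'|^2)$. Hence it satisfies the requirements in (D) for small $k$.

For $s\in[0,\frac12]$, the function $\Phi_s=-\max\{|x|,s\}-t/2$ solves $\PP\Phi_s=0$. Indeed, the arguments $p,p'$ of $G$ in (\ref{P}) lie in $[-1,1]$. They satisfy $p=1$ for $x\le-s$, $p'=-1$ for $x\ge s$, and $p-p'=2-2s\ge1$ for $|x|<s$. In each case $G=\frac12$. The corresponding stationary profile lies strictly between $-1$ and $1$ on an interval of length exactly $1+2s$. Different values of $s$ thus give profiles that are not translates of each other.

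Now take $\bar u=-\sgn x$ and $P=(1,0)$. Let $\bar u_\ve=\bar u$ for $|x|>s_\ve\ve$ and $\bar u_\ve=0$ otherwise, where $s_\ve$ alternates between $0$ and $\frac12$ as $\ve\to0$. All assumptions of Theorem~\ref{t:1} hold except (A3). No choice of $P_\ve$ makes $U_\ve$ converge to a nonconstant limit.

\subsection{A nonlocal flux for which the convergence is not uniform}

Let $F(u,v)=u^2/2+u-v$, $\bar u=-2\tanh x$ and $P=(1,0)$. The entropy solution has a stationary shock at $P$ with states $\pm p$, where $p=2\tanh p>1$, and (\ref{nondeg}) holds. Write $U^{\mathbf 0}=S(x)$. By (\ref{cov}) we have $\Phi^{\mathbf 0}_t=-p^2/2$, so that $F(S,KS)=p^2/2$. Since $|S|\le p$,
\[
(S+1)^2=1+p^2+2KS\ge(p-1)^2 .
\]
Thus $S$ stays at distance at least $p-1$ from the value $-1$, while its end states lie on opposite sides of $-1$. Hence there is a point $x_0$ such that each of its neighborhoods meets both $\{S>-1\}$ and $\{S<-1\}$ in positive measure. Let $\mathcal B$ be the unit disc centered at $(0,x_0)$. For every bounded $W$ and every $s\ne0$,
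\begin{equation}\label{far}
\|S(x)-W(x-st)\|_{\LL^\infty(\mathcal B)}\ge p-1 ,
\end{equation}
because the lines $x-st=\text{const}$ passing near $(0,x_0)$ cross both sets.

Fix a small $s>0$, and let $u^s_\ve$ be the solutions of (N) with data $\bar u+s$. The inviscid shock now has constant speed $s$. Theorem~\ref{t:1}(i) applies, with $N=1$ or $N=2$, at every point of the square $\mathcal K=[\frac34,\frac54]\times[-\frac14,\frac14]$. By Remark~\ref{r:shape}, every limit of rescalings centered in $\mathcal K$ is a function of $x-st$. By (\ref{far}) and compactness, there is $\ve(s)>0$ such that
\[
\|u_\ve^s(P'+\ve\,\cdot)-S\|_{\LL^\infty(\mathcal B)}\ge\frac{p-1}2\qquad\text{for all }P'\in\mathcal K,\ \ \ve<\ve(s).
\]
Choose $s_\ve\to0$ so slowly that $\ve<\ve(s_\ve)$, and set $\bar u_\ve=\bar u+s_\ve$. These data converge to $\bar u$ with all derivatives. By Theorem~\ref{t:1}(i), the only possible nonconstant limits of $U_\ve$ are the translates of $S$. By the last inequality, none of them is attained in $\LL^\infty_{loc}$, whatever the choice of $P_\ve\to P$. For general nonlocal fluxes, the uniform convergence conjectured in \cite{BCS} is therefore false, although convergence in $\LL^1_{loc}$ holds.

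\end{document}
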